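# Stable rationality of Fano threefolds of degree 18 over nonclosed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prime Fano threefold $X$ of degree 18 over a field of characteristic zero is known to be rational if and only if it has a point and a conic. We prove that the same condition characterizes stable rationality and retract rationality, unless the intermediate Jacobian has a symmetric endomorphism of discriminant $1$ modulo $3$. For every $X$, we give a necessary and sufficient condition for universal $\mathrm{CH}_0$-triviality. We obtain unirational examples over $\mathbb Q$ that are not stably rational, and an irrational example over $\mathbb C(u)$ that is universally $\mathrm{CH}_0$-trivial.

## 1. Introduction

Let $k$ be a field of characteristic zero; a bar denotes base change to $\bar k$. A *Fano threefold of degree 18* is a smooth Fano threefold $X/k$ with $\operatorname{Pic}\bar X=\mathbb ZH$, $H=-K_X$ and $H^3=18$. Its intermediate Jacobian $(J,\theta)$ is a principally polarized abelian surface over $k$. Its Hilbert scheme of conics $F$ is a torsor under $J$, so curves on $F$ have a $\theta$-degree.

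Write $A_0$ for the Chow group of zero-cycles of degree zero. We call $X$ *universally $\mathrm{CH}_0$-trivial* if it has a zero-cycle of degree one and $A_0(X_K)=0$ for every field extension $K/k$.

### Previous results

Hassett and Tschinkel [HT, Thm. 1] and, independently, Kuznetsov and Prokhorov [KP, Thm. 1.1] proved
$$X\text{ is }k\text{-rational}\iff X(k)\ne\emptyset\ \text{ and }\ F(k)\neq\emptyset. \tag{1}$$
Kuznetsov and Prokhorov also proved that $X$ is $k$-unirational whenever $X(k)\ne\emptyset$.

The necessity of a conic comes from the intermediate Jacobian torsor obstruction of Hassett–Tschinkel and Benoist–Wittenberg [BW2]. In general, that obstruction does not rule out stable rationality. Tschinkel and Zhang [TZ, Ex. 5.2] recently found smooth intersections of two quadrics in $\mathbb P^5$ that are stably rational but not rational. To my knowledge, stable rationality had not been decided for any Fano threefold of degree 18 with a point and no conic.

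### New results

A Rosati-symmetric endomorphism $\gamma$ of $(J,\theta)$ has characteristic polynomial $(T^2-tT+n)^2$ with $t,n\in\mathbb Z$, and it satisfies $\gamma^2-t\gamma+n=0$ (see [BL, Ch. 5]). Its *discriminant* is $t^2-4n$. Call $J$ **exceptional** if it has a symmetric endomorphism, defined over $k$, of discriminant $\equiv1\pmod 3$.

Exceptional surfaces lie on a countable union of Humbert surfaces in the three-dimensional moduli space. Their 3-torsion is a sum of two Galois-stable planes, the eigenspaces of $\gamma$. So $J$ is not exceptional if $\operatorname{End}_k(J)=\mathbb Z$, or if the Galois module $J[3]$ is indecomposable.

**Theorem A.** *Let $X/k$ be a Fano threefold of degree 18 such that $J$ is not exceptional. The following are equivalent:*

1. *$X$ is $k$-rational;*
2. *$X$ is stably $k$-rational;*
3. *$X$ is retract $k$-rational;*
4. *$X(k)\ne\emptyset$ and $X$ is universally $\mathrm{CH}_0$-trivial;*
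5. *$X$ has a point and a conic over $k$.*

The next criterion needs no hypothesis on $J$.

**Theorem B.** *A Fano threefold $X/k$ of degree 18 is universally $\mathrm{CH}_0$-trivial if and only if it has a zero-cycle of degree one and both of the following hold:*

* **(a)** *$F$ contains a curve, defined over $k$, of $\theta$-degree prime to $3$;*
* **(b)** *there are a smooth projective curve $D/k$ and a class $Z\in \mathrm{CH}^2(D\times X)$ with $\deg(Z\cdot Z)$ prime to $3$.*

Among irrational threefolds with a point, both outcomes occur.

**Theorem C.**

1. *There are Fano threefolds of degree 18 over $\mathbb Q$ that are unirational but not retract rational, and hence not stably rational. They are twists of one explicit threefold.*
2. *There is a Fano threefold of degree 18 over $\mathbb C(u)$ that is unirational and universally $\mathrm{CH}_0$-trivial, but not rational, even over $\mathbb C((u))$.*

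Thus the hypothesis on $J$ cannot be dropped from the implication (4)⇒(5) of Theorem A. One case of the stable rationality problem remains open here: that of threefolds with a point and no conic that satisfy (a) and (b). By Theorem B, no obstruction coming from zero-cycles can settle that case.

The starting point is Voisin's idea that a decomposition of the diagonal of a threefold factors through curves [V]. We apply the Lefschetz trace formula to produce zero-cycles on those curves, and these constrain the torsor $F$. For the converse in Theorem B we must pass from cohomology to Chow groups, which is not possible for all rationally connected threefolds [O]. We do this with a nilpotence theorem (§5). Theorem A depends only on §§2–4.

## 2. Results used

**(R1) Decomposition of the diagonal** [CTP, §1]. Stably rational varieties are retract rational. A smooth projective retract rational variety over $k$ has a $k$-point and is universally $\mathrm{CH}_0$-trivial. If $X$ is universally $\mathrm{CH}_0$-trivial and $z$ is a zero-cycle of degree one, then $\Delta_X-X\times z$ is rationally equivalent to a cycle supported on $V\times X$, for some closed $V\subsetneq X$.

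**(R2) Intermediate Jacobians** [BW1, §2], [BW2, §3]. Let $X$ be a smooth projective geometrically rational threefold with $\operatorname{Pic}\bar X=\mathbb ZH$, $H$ ample. Its geometric cohomology is torsion-free, and $H^1=H^5=0$. There is an exact sequence of Galois modules
$$0\to J(\bar k)\to \mathrm{CH}^2(\bar X)\xrightarrow{\deg}\mathbb Z\to0. \tag{2}$$
The classes of degree $d$ form a $J$-torsor $P_d$, and $[P_d]=d[P_1]$ in $H^1(k,J)$. A family of one-cycles of degree $d$ over a smooth base defines an Abel–Jacobi morphism from the base to $P_d$.

A correspondence $\alpha\in \mathrm{CH}^3(X\times X)$ induces $\alpha_J\in\operatorname{End}_k(J)$. The isomorphism $T_\ell J\simeq H^3(\bar X,\mathbb Z_\ell(2))$ is compatible with correspondences, and it identifies $\theta$ with the cup product up to sign. In particular, $(\alpha^t)_J$ is the Rosati adjoint of $\alpha_J$.

**(R3) Conics** [KP, §9], [HT, §§2.2, 5.1]. In degree 18, the Abel–Jacobi map $F\to P_2$ is an isomorphism. Since $H^2$ has degree 18, we have $18[P_1]=0$ and $9[F]=0$. Nine conics pass through a general point of $\bar X$. The threefold $\bar X\subset\mathbb P^{11}$ is an intersection of quadrics and contains no plane [KP, §2].

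**(R4) The derived category** [K2, Thm. 1.3 and §5]. In degree 18, there are a smooth projective genus two curve $C/k$, a class $\beta\in\operatorname{Br}(C)[3]$, and a semiorthogonal decomposition
$$D^b(X)=\langle D^b(k),\,D^b(k),\,\Phi(D^b(C,\beta))\rangle .$$
The curve $C$ is the moduli space of stable rank three bundles on $X$ with certain fixed Chern classes. The kernel of $\Phi$ is the twisted universal bundle $\mathcal E$. The construction works in smooth families and commutes with base change. Over $\bar k$, the class $c_2(\mathcal E)$ induces an isomorphism $\operatorname{Jac}(\bar C)\to \bar J$ [KP, Prop. 8.4].

**(R5) Reduced norms** [MS, Thm. 12.2]. Let $A$ be a central simple algebra of degree 3 over a field $L$ of characteristic zero. Then $f\in L^*$ is a reduced norm from $A$ if and only if $(f)\cup[A]=0$ in $H^3(L,\mu_3^{\otimes2})$.

## 3. Correspondences that factor through curves

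In this section $X$ is any threefold as in (R2), and $g=\dim J$. Correspondences act from the first factor to the second, and juxtaposition denotes composition.

For $\alpha\in \mathrm{CH}^3(X\times X)$, let $a(\alpha)$ and $b(\alpha)=a(\alpha^t)$ be the integers by which $\alpha$ acts on $H^4$ and $H^2$. Put
$$\operatorname{str}(\alpha)=a(\alpha)+b(\alpha)-\operatorname{tr}(\alpha_J),$$
where the trace is taken on the Tate module. The correspondence $\alpha$ defines an endomorphism of the sequence (2). Functoriality of the connecting homomorphism gives
$$\alpha_J[P_1]=a(\alpha)[P_1]. \tag{3}$$

A *family* is a class $Z\in \mathrm{CH}^2(D\times X)$, where $D$ is a smooth projective connected curve over $k$. We do not require $D$ to be geometrically connected. All geometric fibres of $Z$ have the same degree $d(Z)$, so there is a morphism $\mathrm{aj}_Z:D\to P_{d(Z)}$.

Let $I\subset \mathrm{CH}^3(X\times X)$ be the subgroup generated by the composites $WZ^t$, where $W$ and $Z$ are families over the same curve. It is a two-sided ideal, stable under transposition. For dimension reasons, $I$ acts as zero on $H^0$, on $H^6$, and on $\mathrm{CH}_0(X_K)$ for all $K/k$.

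Given a zero-cycle $z$ of degree one, put
$$\pi=\Delta_X-X\times z-z\times X .$$
It acts as zero on $H^0$ and $H^6$. It acts as the identity on $H^2$, $H^3$, $H^4$ and $A_0(X_K)$.

**Lemma 3.1.** *If $X$ is universally $\mathrm{CH}_0$-trivial, then $\pi\in I$. Moreover, $2\pi=\sum_j\pm Z_jZ_j^t$ for some families $Z_j$.*

*Proof.* Represent $\rho=\Delta_X-X\times z$ by a cycle as in (R1). For each of its components, let $V'\subsetneq X$ be the image under the first projection, and choose a resolution $\widetilde V'\to V'$. The component lifts birationally to $\widetilde V'\times X$. We embed this lift in $(\widetilde V'\times\mathbb P^{2-\dim V'})\times X$, using a rational point of the projective space.

Taking the disjoint union, we get a smooth projective surface $S$, a morphism $i:S\to X$ and a class $\Gamma\in \mathrm{CH}^2(S\times X)$ with $\rho=\Gamma\, i^*$. Since $(X\times z)\circ(z\times X)=0$, we have
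$$\pi=\rho\rho^t=\Gamma\,(i^*i_*)\,\Gamma^t .$$

The correspondence $i^*i_*$ lies in $\mathrm{CH}_1(S\times S)$. It is therefore an integral combination of classes $h_{2*}h_1^*$, where $(h_1,h_2):D\to S\times S$ is the normalization of an integral curve. Each of these contributes $(\Gamma h_{2*})(\Gamma h_{1*})^t\in I$.

The last assertion follows from $2\pi=\pi+\pi^t$ and the identity
$$WZ^t+ZW^t=(W+Z)(W+Z)^t-WW^t-ZZ^t.\qquad\square$$

**Lemma 3.2.** *Let $W,Z$ be families over $D$, and let $\alpha=WZ^t$.*

1. *We have $\operatorname{str}(\alpha)=\deg(Z\cdot W)$. This integer is the degree of a zero-cycle on $D$.*
2. *We have $a(\alpha)\operatorname{str}(\alpha)\,[P_1]=0$.*
3. *We have $\operatorname{tr}(ZZ^t)_J=\pm2\deg \mathrm{aj}_Z^*\theta$.*

*Proof.* (1) The Lefschetz formula gives $\operatorname{str}(\alpha)=\deg(\alpha\cdot\Delta_X)$. By the projection formula, this equals $\deg(Z\cdot W)$. Let $\zeta$ be the push-forward of $Z\cdot W$ to $D$. It is a zero-cycle of that degree.

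(2) The one-cycle $W_*\zeta$ is defined over $k$ and has degree $d(W)\operatorname{str}(\alpha)$. So this integer kills $[P_1]$. If $c\in \mathrm{CH}^2(\bar X)$ has degree one, then $a(\alpha)=\deg W_*(Z^t_*c)$, which is a multiple of $d(W)$.

(3) Identify $H^1(\bar J)$ with $H^3(\bar X)$ by Poincaré duality. Then $\mathrm{aj}_Z^*$ is, up to sign, the map $Z^t_*:H^3(\bar X)\to H^1(\bar D)$. In a symplectic basis $e_i,f_i$ we have $\theta=\pm\sum e_i\wedge f_i$. Hence
$$\pm\deg \mathrm{aj}_Z^*\theta=\sum_i\langle Z^t_*e_i,Z^t_*f_i\rangle=\sum_i\langle (ZZ^t)_*e_i,f_i\rangle .$$
The last sum is half the trace of $ZZ^t$ on $H^3$, because $ZZ^t$ is self-adjoint. $\square$

These lemmas already give a stable version of the torsor obstruction, which is not restricted to degree 18.

**Proposition 3.3.** *Let $X$ be as in (R2), with $\operatorname{End}_k(J)=\mathbb Z$. If $X$ is universally $\mathrm{CH}_0$-trivial, then $(2g-2)[P_1]=0$.*

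*Proof.* Write $\pi=\sum\alpha_j$ with $\alpha_j=W_jZ_j^t$, and let $m$ be the order of $[P_1]$. Apply (3) to $\alpha_j$ and $\alpha_j^t$. It shows that the integers $(\alpha_j)_J$, $a(\alpha_j)$ and $b(\alpha_j)$ are congruent modulo $m$. Lemma 3.2(2) then gives $m\mid(2g-2)a(\alpha_j)^2$. The integers $a(\alpha_j)$ have no common factor, since their sum is $1$. $\square$

## 4. Necessity in Theorem B, and proof of Theorem A

From now on $X$ has degree 18. By (R3), if $F(k)=\emptyset$ then $[F]$ has order 3 or 9. In that case 3 divides the order of $[P_1]$, and it divides the degree of every zero-cycle on $F$.

*Proof of necessity in Theorem B.* Suppose $X$ is universally $\mathrm{CH}_0$-trivial, and write $2\pi=\sum\pm Z_jZ_j^t$. We have $\operatorname{str}(2\pi)=2(1+1-4)=-4$. By Lemma 3.2(1), some $\deg(Z_j\cdot Z_j)$ is prime to 3. This proves (b).

If $F(k)\neq\emptyset$, then $F\simeq J$. The class $2\theta$ is represented by an effective divisor over $k$, which has $\theta$-degree 4. So (a) holds.

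Suppose $F(k)=\emptyset$. Since $a(2\pi)=2$, there is a family $Z=Z_j$, over a curve $D$, such that $a=a(ZZ^t)$ is prime to 3. Its divisor $d=d(Z)$ is then also prime to 3. By Lemma 3.2(2),
$$2a-\operatorname{tr}(ZZ^t)_J\equiv0\pmod 3 .$$
By Lemma 3.2(3), $\deg \mathrm{aj}_Z^*\theta$ is prime to 3.

Choose integers $m,r$ with $md+18r=2$; necessarily $3\nmid m$. The family $mZ+r(D\times H^2)$ defines a morphism $D\to P_2\simeq F$. The pull-back of $\theta$ under this morphism has degree $m^2\deg \mathrm{aj}_Z^*\theta$. So its image is a curve as in (a). $\square$

**Lemma 4.1.** *Suppose that (a) holds and $F(k)=\emptyset$. Then $J$ is exceptional. Moreover, there is a symmetric $x\in I$ with the following properties.*

1. *Modulo 3, $x$ acts as the identity on $H^2$ and $H^4$, and as an idempotent of rank two on $H^3$.*
2. *For every $y\in \mathrm{CH}^3(X\times X)$, we have $\operatorname{str}(yx)\equiv0\pmod3$.*

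*Proof.* Let $D\to F$ be the normalization of an integral curve of $\theta$-degree prime to 3. Let $Z$ be the universal conic over $D$. Every zero-cycle on $D$ has degree divisible by 3. Since $yZZ^t=(yZ)Z^t$, Lemma 3.2(1) gives property (2) for $x=\pm ZZ^t$.

Let $(T^2-tT+n)^2$ be the characteristic polynomial of $x_J$. By Lemma 3.2(3), $t$ is prime to 3. Choose the sign of $x$ so that $t\equiv1\pmod 3$, and put $a=a(x)=b(x)$.

Property (2) with $y=\Delta_X$ says that $2a-2t\equiv0$, so $a\equiv1\pmod 3$. Now apply the relation $x_J^2-tx_J+n=0$ to $[P_1]$ and use (3). We obtain $a^2-ta+n\equiv0$, so $n\equiv0\pmod 3$.

Thus $t^2-4n\equiv1\pmod 3$, and $J$ is exceptional. Modulo 3, $x_J$ is idempotent with characteristic polynomial $T^2(T-1)^2$. This proves (1). $\square$

*Proof of Theorem A.* The implications (1)⇒(2)⇒(3)⇒(4) follow from (R1), and (5)⇒(1) is the theorem of [HT] and [KP]. If (4) holds, then (a) holds by what we have just proved. As $J$ is not exceptional, Lemma 4.1 forces $F(k)\ne\emptyset$. $\square$

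## 5. A nilpotence theorem

In this section we assume $X(k)\neq\emptyset$.

**Proposition 5.1.** *The group $A_0(X)$ is killed by 3. If $y\in \mathrm{CH}^3(X\times X)$ acts as zero on $H^*(\bar X,\mathbb Q_3)$, then $y^8$ acts as zero on $A_0(X)$.*

We first treat the twisted curve $(C,\beta)$ of (R4). Restricting $\mathcal E$ or its dual to a $k$-point of $X$ gives a $\beta$-twisted bundle $\mathcal V$ of rank three on $C$. So $\beta$ is represented by an Azumaya algebra of degree three. By Tsen's theorem, $\beta$ vanishes over $\bar k$. Put
$$\mathcal T=\ker\big(K_0(C,\beta)\to K_0(\bar C)\big).$$

**Lemma 5.2.** *The group $\mathcal T$ is killed by 3. Let $\kappa\in K_0(C\times C,\,p_2^*\beta-p_1^*\beta)$ be a class that has, over $\bar k$, rank zero and numerically trivial first Chern class. Then the Fourier–Mukai action of $\kappa$ satisfies $\kappa^2\mathcal T=0$.*

*Proof.* **Step 1: representing classes by functions.** A twisted torsion sheaf on a smooth curve has a divisor, defined by measuring lengths étale locally. There is one simple sheaf at each closed point $q$, and on $(C,\beta)$ its divisor is $\operatorname{ind}(\beta(q))\,q$. Hence a virtual torsion sheaf, meaning an element of the Grothendieck group of twisted torsion sheaves, is determined by its divisor.

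Put $L=k(C)$. Say that $f\in L^*$ *represents* $\tau\in\mathcal T$ if $\tau$ is the class of a virtual torsion sheaf with divisor $\operatorname{div}f$.

Every $\tau\in\mathcal T$ is represented by some $f$. Indeed, $\tau$ has rank zero, so by localization it is the class of a virtual torsion sheaf. The divisor of this sheaf is principal over $\bar k$, hence over $k$.

For such an $f$, put
$$\omega(f)=(f)\cup\beta\in H^3(L,\mu_3^{\otimes2}).$$
Its residue at $q$ is $\pm v_q(f)\beta(q)=0$, so it is unramified on $C$.

*If $\omega(f)=0$, then $\tau=0$.* Indeed, by (R5), $f$ is then the determinant of an automorphism $\varphi$ of the generic fibre of $\mathcal V$. Comparing the isomorphic lattices $\mathcal V$ and $\varphi\mathcal V$ gives a virtual torsion sheaf with divisor $\operatorname{div}f$ and with class zero in $K_0(C,\beta)$. Since $f^3$ represents $3\tau$, it follows in particular that $3\mathcal T=0$.

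**Step 2: the action of $\kappa$.** Since $\kappa$ has rank zero, localization and dévissage give
$$\kappa=\sum_i n_i\,(e_i,h_i)_*[\mathcal M_i]+(\text{classes with finite support}).$$
Here $(e_i,h_i):B_i\to C\times C$ is the normalization of an integral curve, and $\mathcal M_i$ is a twisted vector bundle of some rank $r_i$ on $B_i$. The existence of $\mathcal M_i$ implies
$$r_i\,e_i^*\beta=r_i\,h_i^*\beta . \tag{4}$$
The divisor $E=\sum n_ir_i(e_i,h_i)_*[B_i]$ represents $c_1(\kappa)$ over $\bar k$. Let $E_\eta$ be its restriction over the generic point of the second factor. This is a zero-cycle on $C_L$.

An unramified class can be evaluated on a zero-cycle, by specialization and corestriction. The result depends only on the rational equivalence class of the cycle [R]. We claim that *if $f$ represents $\tau\in\mathcal T$, then $\kappa\tau$ is represented by a function $f'$ with*
$$\omega(f')=\langle\omega(f),E_\eta\rangle\quad\text{in }H^3(L,\mu_3^{\otimes2}). \tag{5}$$

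Consider first a term of $\kappa$ with finite support, or with $e_i$ or $h_i$ constant. Its action factors through the twisted $K_0$ of a finite set of closed points. Base change to $\bar k$ is injective on that group, so such a term kills $\mathcal T$.

If $e_i$ and $h_i$ are both nonconstant, put $f_i=e_i^*f$. We pull back by $e_i$, tensor with $\mathcal M_i$, and push forward by $h_i$. This takes a virtual torsion sheaf with divisor $\operatorname{div}f$ to one with divisor $r_i\operatorname{div}N_{h_i}(f_i)$.

If $e_i$ is constant with value $q$, then $B_i=C_{k(q)}$. The value of $\omega(f)$ at $q$ has the form $(f_i)\cup\beta(q)$ for a constant $f_i\in k(q)^*$, and $N_{h_i}(f_i)$ is constant.

It follows that $\kappa\tau$ is represented by
$$f'=\prod_{h_i\text{ nonconstant}}N_{h_i}(f_i)^{n_ir_i}.$$
The projection formula and (4) give
$$\omega(f')=\sum n_ir_i\operatorname{Cor}_{h_i}\big((f_i)\cup h_i^*\beta\big)=\sum n_ir_i\operatorname{Cor}_{h_i}\big((f_i)\cup e_i^*\beta\big)=\langle\omega(f),E_\eta\rangle .$$
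This proves (5).

**Step 3: conclusion.** The divisor $E$ is numerically trivial. So over $\bar k$ its class lies in $p_1^*\operatorname{Pic}^0\bar C+p_2^*\operatorname{Pic}^0\bar C$. Put $E_1=p_{1*}(E\cdot p_2^*K_C)$ and $E_2=p_{2*}(E\cdot p_1^*K_C)$. These classes have degree zero and are defined over $k$. We have $2E\sim p_1^*E_1+p_2^*E_2$ over $\bar k$, and hence over $k$.

Thus $2E_\eta\sim(E_1)_L$. Since 2 is invertible modulo 3, (5) shows that $\omega(f')$ comes from $H^3(k,\mu_3^{\otimes2})$. Apply (5) once more. The class $\kappa^2\tau$ is represented by a function $f''$ with
$$\omega(f'')=\deg(E_\eta)\,\omega(f')=0.$$
By Step 1, $\kappa^2\tau=0$. $\square$

*Proof of Proposition 5.1.* Multiplication by 9 gives a morphism $F\to P_{18}\simeq J$ of degree $9^4$. So $F$ has a zero-cycle of degree $9^4$. By (1), $X$ is rational over the residue field of each closed point of $F$. Restriction and corestriction show that $9^4A_0(X)=0$.

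The composite $\mathrm{CH}_0(X)\to K_0(X)\xrightarrow{c_3}\mathrm{CH}_0(X)$ is multiplication by 2 [F, §15.3]. Hence $A_0(X)$ injects into $K_0(X)$. Since $A_0(\bar X)=0$, its image lies in
$$\ker\big(K_0(X)\to K_0(\bar X)\big)=\Phi(\mathcal T),$$
where the equality follows from (R4). By Lemma 5.2, $3A_0(X)=0$.

Write $y=\sum m_i[Y_i]$ and put $\tilde y=\sum m_i[\mathcal O_{Y_i}]\in K_0(X\times X)$. The actions of $y$ and $\tilde y$ on $A_0(X)$ agree. To see this, move a zero-cycle into an open subset of $X$ over which all the $Y_i$ are finite and flat, possibly empty.

By Grothendieck–Riemann–Roch, $\tilde y$ acts on cohomology by
$$v\mapsto p_{2*}\big(\operatorname{ch}(\tilde y)\cdot p_1^*(v\cdot\operatorname{td}X)\big),$$
compatibly with composition. We have $\operatorname{ch}(\tilde y)=y+(\text{terms of higher codimension})$, and $y$ acts as zero. So this operator raises degrees by at least two, and its fourth power vanishes.

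Let $\Psi$ be the right adjoint of $\Phi$. It is a Fourier–Mukai functor, and $\Psi\Phi\simeq\mathrm{id}$. Let $\kappa$ be the convolution of kernels $\Psi\circ\tilde y^{\,4}\circ\Phi$. Over $\bar k$ it acts as zero on cohomology, so its cohomological Chern character vanishes. By Lemma 5.2, $\kappa^2\mathcal T=0$. The operator $\tilde y^{\,4}$ preserves $\Phi(\mathcal T)$ and acts on it as $\kappa$. So $y^8A_0(X)=0$. $\square$

## 6. Sufficiency in Theorem B

Assume that $X$ has a zero-cycle of degree one and satisfies (a) and (b). Both conditions persist under field extension. By restriction and corestriction, it suffices to prove universal $\mathrm{CH}_0$-triviality over the residue field of each closed point of $X$. So we may assume $X(k)\ne\emptyset$. If $F(k)\neq\emptyset$, then $X$ is rational. So we may also assume $F(k)=\emptyset$.

Take $x$ as in Lemma 4.1. By (b) and Lemma 3.2(1), there is a symmetric $y=ZZ^t\in I$ with $\operatorname{str}(y)\not\equiv0\pmod 3$. Put
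$$w=(1-x)\,y\,(1-x)\in I .$$

Consider the actions on $\mathsf V=(H^2\oplus H^3\oplus H^4)(\bar X,\mathbb F_3)$. There $x$ is a self-adjoint idempotent. Its kernel is a plane $\mathsf N\subset H^3$ on which the cup product is nondegenerate. The operator $w$ kills $x\mathsf V$ and preserves $\mathsf N$.

A self-adjoint endomorphism of a symplectic plane over $\mathbb F_3$ is a scalar, so $w|_{\mathsf N}$ is a scalar. This scalar is nonzero, because Lemma 4.1(2) gives
$$\operatorname{str}(w)\equiv\operatorname{str}(y)-\operatorname{str}(yx)\equiv\operatorname{str}(y)\not\equiv0\pmod 3 .$$
Hence $v=x+w\in I$ acts invertibly on $\mathsf V$.

Let $\chi$ be the characteristic polynomial of $v$ on $(H^2\oplus H^3\oplus H^4)(\bar X,\mathbb Z_3)$. It has integer coefficients, since $v$ acts on $H^3$ through an endomorphism of $J$. Its constant term $\chi(0)$ is prime to 3. Put
$$y_0=\chi(0)\pi+\big(\chi(v)-\chi(0)\Delta_X\big).$$
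The term in parentheses lies in $I$. So $y_0$ acts on every $A_0(X_K)$ as multiplication by $\chi(0)$. By Cayley–Hamilton, $y_0$ acts as zero on all of $H^*(\bar X,\mathbb Q_3)$.

Proposition 5.1, applied to $X_K$, shows that $A_0(X_K)$ is killed by both $\chi(0)^8$ and 3. So $A_0(X_K)=0$. This completes the proof of Theorem B. $\square$

## 7. Examples

### 7.1. Threefolds with an action of $\mu_3$

Let $\Sigma\subset\mathbb P(\mathfrak g_2)$ be the five-dimensional adjoint variety of the split group $G_2$. The long roots define a subgroup $SL_3\subset G_2$, and $\mathfrak g_2=\mathfrak{sl}_3\oplus V\oplus V^\vee$ with $V$ the standard representation. Let $G=\mu_3$ be the centre of $SL_3$.

For a pencil $M=sM_0+tM_1$ in $\mathfrak{sl}_3$, put
$$Y_M=\Sigma\cap M_0^\perp\cap M_1^\perp ,$$
with orthogonals taken for the Killing form. The group $G$ acts on $Y_M$.

The dual variety of $\Sigma$ is a sextic hypersurface. Its equation restricts, on a Cartan subalgebra, to the product of the long roots [KR, Lemma 2.1 and its proof]. On $\mathfrak{sl}_3$ it therefore restricts to the discriminant of the characteristic polynomial. So if $\det(\lambda-M)=\lambda^3+\phi_2\lambda+\phi_3$, the pencil meets the dual variety in the zeros of the binary sextic
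$$\delta_M=-4\phi_2^3-27\phi_3^2 .$$

Let $\mathcal S$ be the irreducible variety of pencils for which $\delta_M$ has six distinct zeros. Such a pencil is transverse to the dual variety. By biduality its base locus $Y_M$ is smooth of dimension three, so it is a Fano threefold of degree 18. Geometrically, the curve $C$ of (R4) is the double cover of the pencil branched along $\delta_M=0$ ([K1, §6.4]; see also [KR, Thm. 1.3]).

**Lemma 7.1.** *Over $\mathbb C$, the following hold.*

1. *The period map $M\mapsto (J(Y_M),\theta)$ is dominant.*
2. *The group $G$ acts trivially on $J(Y_M)$. A generator acts on $F(Y_M)$ as translation by a point $\xi$ of order three.*

*Proof.* (1) Smooth plane cubics have linear determinantal representations, so a general pair $(\phi_2,\phi_3)$ comes from a pencil. The differential of $(\phi_2,\phi_3)\mapsto\delta$ is
$$(\dot\phi_2,\dot\phi_3)\mapsto-12\phi_2^2\dot\phi_2-54\phi_3\dot\phi_3.$$
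It is injective when $\phi_2$ and $\phi_3$ are coprime, and both spaces have dimension seven. So a general genus two curve occurs as $C$. Now use $J\simeq\operatorname{Jac}C$.

(2) The torus-fixed points of $\Sigma$ are the long root lines. So $\Sigma$ misses $\mathbb P(V)$ and $\mathbb P(V^\vee)$, and $\Sigma^G=\Sigma\cap\mathbb P(\mathfrak{sl}_3)$. This locus is smooth, and each of its components contains the unique closed $SL_3$-orbit, the flag threefold. At a long root line, exactly three of the five tangent directions of $\Sigma$ are $G$-invariant. Hence $\Sigma^G$ is the flag threefold.

For general $M$, the fixed locus $Y_M^G$ is therefore a smooth curve of genus one. The Lefschetz formula shows that a generator of $G$ has trace 4 on the four-dimensional space $H^3(Y_M)$. So it acts trivially there. By connectedness of $\mathcal S$, this holds for all $M\in\mathcal S$. The generator thus acts on $F\simeq P_2$ as translation by some $\xi\in J[3]$.

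If $\xi=0$, every conic is $G$-invariant. Two smooth conics through a general point would then share its three-point orbit, so they would be coplanar. This is impossible in an intersection of quadrics that contains no plane. $\square$

For $u\in k^*$, let $Y_M^u$ be the twist of $(Y_M)_k$ by the $\mu_3$-torsor of cube roots of $u$. Its surface of conics is the corresponding twist of $F(Y_M)$. A $G$-fixed $k$-point of $Y_M$ gives a $k$-point of $Y_M^u$.

**Lemma 7.2.** *If $M\in\mathcal S(\mathbb C)$, then $Y_M^u$ has no conic over $\mathbb C((u))$. If $M\in\mathcal S(\mathbb Q)$, then $Y^p_M$ has no conic over $\mathbb Q_p$, for all but finitely many primes $p$.*

*Proof.* Take $R=\mathbb C[[u]]$ in the first case. In the second, take $R=\mathbb Z_p$ and $u=p$, with $p$ large. By Lemma 7.1(2) and spreading out, $F(Y_M)$ has a projective model over $R$ on which $G$ acts freely.

A point of the twist is an equivariant map from $\operatorname{Spec}R[u^{1/3}][1/u]$ to this model. By properness it extends to the discrete valuation ring $R[u^{1/3}]$. The image of the closed point is then $G$-fixed, a contradiction. $\square$

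### 7.2. Proof of Theorem C(1)

Take
$$M=\begin{pmatrix}0&3t+6s&2t+6s\\ t&0&-3s\\ 0&t-s&0\end{pmatrix}.$$
Its characteristic polynomial is $\lambda^3-3(t^2+st+s^2)\lambda-2t(t-s)(t+3s)$. So $\delta_M(1,t)=108f(t)$, where
$$f(t)=-t^5+8t^4+19t^3-3t^2+3t+1 .$$

Modulo 2, $f$ is the irreducible polynomial $t^5+t^3+t^2+t+1$. We have $f(-3)>0$, $f(-1)<0$, $f(0)>0$ and $f(t)<0$ for large $t$, so $f$ has at least three real roots. Not all its roots are real, since $(-3)^2<19\cdot3$ violates Newton's inequalities. The Galois group thus contains a 5-cycle and a transposition, so it is $S_5$.

The sextic $\delta_M$ also has a simple zero at $s=0$, so $M\in\mathcal S(\mathbb Q)$. By Zarhin's theorem [Z], the Jacobian of $y^2=f(t)$ has geometric endomorphism ring $\mathbb Z$ when $f$ is a quintic with Galois group $S_5$. Hence no twist of $Y_M$ has exceptional intermediate Jacobian.

Since the $(3,1)$ entry of $M$ vanishes, the root vector $E_{13}\in\mathfrak{sl}_3$ defines a $G$-fixed rational point of $Y_M$. So each $Y_M^p$ has a rational point, and is unirational over $\mathbb Q$ by [KP]. By Lemma 7.2 and Theorem A, for all but finitely many primes $p$ it is not retract rational, even over $\mathbb Q_p$. $\square$

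### 7.3. Proof of Theorem C(2)

Let $k=\mathbb C(u)$ and $M\in\mathcal S(\mathbb C)$. Put $Y=Y_M$ and $X=Y^u$. Since $Y^G\neq\emptyset$, the threefold $X$ has a $k$-point and is unirational. By Lemma 7.2 and (1), it is not rational over $\mathbb C((u))$. By Theorem B, it remains to choose $M$ so that $X$ satisfies (a) and (b).

In what follows, $J$, $C$ and $\mathcal E$ refer to the complex threefold $Y$. We identify $H_1(C,\mathbb Z)$ with $\Lambda=H_1(J,\mathbb Z)$ by (R4), and we view $\xi$ in $\Lambda/3\Lambda$. Let $\xi^\perp\subset\Lambda$ be the index three subgroup orthogonal to $\xi$ modulo 3, with respect to $\theta$.

**Step 1: a family on $X$.** The group $G$ acts on the moduli space $C$. It acts trivially on $\operatorname{Jac}C\simeq J$, hence trivially on $C$. So a generator takes $\mathcal E$ to $\mathcal E\otimes\mathcal L$, for some $\mathcal L\in\operatorname{Pic}(C)[3]$.

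Let $\nu:B\to C$ be the connected étale cover, of degree 1 or 3, that trivializes $\mathcal L$. The pull-back $\mathcal E_B$ on $B\times Y$ is simple and $G$-invariant, where $G$ acts trivially on $B$. As $G$ is cyclic, $\mathcal E_B$ admits a linearization. It therefore descends to $B_k\times X$. Thus $Z=c_2(\mathcal E_B)$ defines a family on $X$ over $k$, and it induces $\nu_*:H_1(B,\mathbb Z)\to\Lambda$.

The map $Z^t_*:\mathrm{CH}^2(Y)\to\operatorname{Pic}B$ is $G$-invariant. It therefore kills $\xi$, which is the difference of a conic and its translate. By adjointness, $\nu_*H_1(B,\mathbb Z)\subset\xi^\perp$. Since this image has index at most $\deg\nu$, we get $\deg\nu=3$ and
$$\nu_*H_1(B,\mathbb Z)=\xi^\perp. \tag{6}$$
So $B$ is the cyclic cover of $C$ determined by $\xi$. It has genus four.

The hyperelliptic involution of $C$ lifts to an involution $\iota$ of $B$, which together with the deck group generates $S_3$. This lift fixes one point over each of the six Weierstrass points, so $B/\iota$ has genus one. The anti-invariant part $H_1(B,\mathbb Q)^-$ thus has rank six. As a Hodge structure,
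$$H_1(B,\mathbb Q)^-=j(\Lambda_{\mathbb Q})\oplus N,$$
where $j=\frac13\nu^*$ is a section of $\nu_*$, and $N$ is the kernel of $\nu_*$ on $H_1(B,\mathbb Q)^-$. The rank of $N$ is two.

By Lemma 7.1(1), there is a ball $U\subset\mathcal S(\mathbb C)$ on which the period map to the Siegel space $\mathfrak h_2$ is a submersion. Over $U$, the curves $C$ and $B$ vary holomorphically. We regard the lattices and maps above as constant, with varying Hodge structures.

**Step 2: arranging (a).** Choose an orthogonal decomposition $\Lambda=\Lambda_1\oplus\Lambda_2$ into unimodular planes, with $\xi\in\Lambda_1/3\Lambda_1$. The locus where both summands are sub-Hodge structures is a product of upper half planes $\mathfrak h\times\mathfrak h\subset\mathfrak h_2$.

By weak approximation, the elements of $Sp(\Lambda_{\mathbb Q})$ that are 3-integral and congruent to $1$ modulo 3 are dense in $Sp(\Lambda_{\mathbb R})$. The latter group acts transitively on $\mathfrak h_2$. So we can choose such an element $\gamma$ for which $\gamma(\mathfrak h\times\mathfrak h)$ meets the image of $U$. Let $U'\subset U$ be the preimage of $\gamma(\mathfrak h\times\mathfrak h)$.

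For $M\in U'$, the lattices $R_i=\Lambda\cap\gamma\Lambda_{i,\mathbb Q}$ define elliptic curves $E_1,E_2\subset J$. Their $\theta$-degrees are prime to 3, and $\xi\in E_1$. An $E_1$-orbit in $F(Y)$ is $G$-invariant, so it descends to a curve on $F(X)$. Hence (a) holds for all $M\in U'$.

**Step 3: arranging (b).** We have $R_2\subset\xi^\perp$. By (6), there is an additive map $s_0:R_2\to H_1(B,\mathbb Z)$ such that $\nu_*s_0$ is the inclusion. The map $\frac12(1-\iota)s_0$ is also a lift of the inclusion, and it is 3-integral. It has the form $j+\sigma_0$, with $\sigma_0\in\operatorname{Hom}(R_{2,\mathbb Q},N)$. If $\sigma$ is rational and 3-adically close to $\sigma_0$, then $j+\sigma$ is again a 3-integral lift. We shall choose $\sigma$ and $M$ so that this lift is a morphism of Hodge structures.

Choose oriented bases of $R_2$ and $N$, with periods $\tau_2,\tau_N:U'\to\mathfrak h$. Choose a disc $\Omega\subset U'$, with centre $o$, on which $\tau_2$ is nonconstant. An orientation-preserving $\sigma\in\operatorname{Hom}(R_{2,\mathbb R},N_{\mathbb R})$ respects the Hodge structures at $M$ exactly when $\sigma\cdot\tau_2(M)=\tau_N(M)$. Here $\sigma$ acts as a Möbius transformation.

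Infinitely many real Möbius transformations take $\tau_2(o)$ to $\tau_N(o)$. At most one of them satisfies $\sigma\cdot\tau_2=\tau_N$ identically on $\Omega$. Let $\sigma_1$ represent one of the others. By Rouché's theorem, $\sigma\cdot\tau_2-\tau_N$ has a zero in $\Omega$ for every real $\sigma$ close to $\sigma_1$.

Since $\mathbb Q$ is dense in $\mathbb R\times\mathbb Q_3$, we can choose a rational $\sigma$ that is close to $\sigma_1$ over $\mathbb R$ and close to $\sigma_0$ over $\mathbb Q_3$. Let $M\in\Omega$ be a zero of $\sigma\cdot\tau_2-\tau_N$.

For some integer $m$ prime to 3, the map $m(j+\sigma):R_2\to H_1(B,\mathbb Z)$ is integral, and it is a morphism of Hodge structures at $M$. It defines a homomorphism $\varphi:E_2\to\operatorname{Jac}B$ such that $\nu_*\varphi$ is $m$ times the inclusion $E_2\subset J$.

Pull back the Poincaré bundle by $\varphi$ to get a divisor class on $E_2\times B$, and compose it with $Z$. The result is a family $Z'\in \mathrm{CH}^2(E_{2,k}\times X)$ with $d(Z')=0$. Its Abel–Jacobi map is $m$ times the inclusion. In particular $a(Z'Z'^t)=b(Z'Z'^t)=0$, so Lemma 3.2 gives
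$$\deg(Z'\cdot Z')=\pm2m^2(\theta\cdot E_2).$$
This is prime to 3, so (b) holds. By Theorem B, $X$ is universally $\mathrm{CH}_0$-trivial. $\square$

## References

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[BW1] O. Benoist, O. Wittenberg, *The Clemens–Griffiths method over non-closed fields*, Algebr. Geom. 7 (2020), 696–721.

[BW2] O. Benoist, O. Wittenberg, *Intermediate Jacobians and rationality over arbitrary fields*, Ann. Sci. Éc. Norm. Supér. 56 (2023), 1029–1084.

[CTP] J.-L. Colliot-Thélène, A. Pirutka, *Hypersurfaces quartiques de dimension 3 : non-rationalité stable*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 371–397.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[HT] B. Hassett, Yu. Tschinkel, *Rationality of Fano threefolds of degree 18 over nonclosed fields*, arXiv preprint, October 2019.

[K1] A. Kuznetsov, *Hyperplane sections and derived categories*, Izv. Math. 70 (2006), 447–547.

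[K2] A. Kuznetsov, *Derived categories of families of Fano threefolds*, arXiv:2202.12345.

[KP] A. Kuznetsov, Yu. Prokhorov, *Rationality of Fano threefolds over non-closed fields*, Amer. J. Math. 145 (2023); arXiv:1911.08949.

[KR] M. Kapustka, K. Ranestad, *Vector bundles on Fano varieties of genus ten*, Math. Ann. 356 (2013); arXiv:1005.5528.

[MS] A. Merkurjev, A. Suslin, *K-cohomology of Severi–Brauer varieties and the norm residue homomorphism*, Math. USSR-Izv. 21 (1983), 307–340.

[O] J. C. Ottem, *A remark on cohomological and Chow decompositions of the diagonal*, arXiv:2611.31152.

[R] M. Rost, *Chow groups with coefficients*, Doc. Math. 1 (1996), 319–393.

[TZ] Yu. Tschinkel, Z. Zhang, *Universal torsors over quartic del Pezzo surfaces and stable rationality*, arXiv:2608.20029.

[V] C. Voisin, *On the universal $\mathrm{CH}_0$ group of cubic hypersurfaces*, J. Eur. Math. Soc. 19 (2017), 1619–1653.

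[Z] Yu. Zarhin, *Hyperelliptic Jacobians without complex multiplication*, Math. Res. Lett. 7 (2000), 123–132.
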